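\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\eps=\varepsilon
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\dvec}{{\boldsymbol{d}}}
\newcommand{\xvec}{{\boldsymbol{x}}}
\newcommand{\evec}{{\boldsymbol{e}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}

\title{Enumeration of semiregular multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of semiregular $r$-partite $r$-uniform hypergraphs for every $r\ge2$, all class sizes and all densities. We also find the leading correction to the independence estimate, and extend the enumeration to irregular degrees. The case $r=2$ is the asymptotic formula for 0-1 matrices conjectured by Canfield and McKay.
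\end{abstract}

\section{Introduction}

Let $V_1,\ldots,V_r$ be disjoint classes of vertices, where $r\ge2$, with sizes $m_1\ge\cdots\ge m_r\ge2$. As in~\cite{IMM}, an \textit{$(r,r)$-graph} is a set of edges chosen from $V_1\times\cdots\times V_r$, or equivalently an $m_1\times\cdots\times m_r$ array of zeros and ones. Put
\[
 M:=m_1\cdots m_r,\qquad \ell_i:=M/m_i,\qquad \nu_i:=m_i-1,\qquad \nu:=\nu_2+\cdots+\nu_r .
\]
A \textit{degree sequence with $N$ edges} is a vector $\dvec=(d_v)$ of integers such that, for each~$i$, we have $0\le d_v\le\ell_i$ for $v\in V_i$ and $\sum_{v\in V_i}d_v=N$. Its density is $\lambda:=N/M$ and its average degree in $V_i$ is $\bar d_i:=N/m_i$. It is \textit{semiregular} if it is constant on each class. Let $H(\dvec)$ be the number of $(r,r)$-graphs in which every vertex $v$ lies in exactly $d_v$ edges.

There is a natural guess for $H(\dvec)$. When $N$ edges are chosen uniformly at random, the degrees in $V_i$ agree with $\dvec$ with probability $\binom MN^{-1}\prod_{v\in V_i}\binom{\ell_i}{d_v}$. Pretending that these $r$ events are independent leads to
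\begin{equation}\label{eq:naive}
 \hat H(\dvec):=\binom MN^{1-r}\,\prod_{i=1}^r\,\prod_{v\in V_i}\binom{\ell_i}{d_v},
\end{equation}
which for $r=2$ goes back to Good and Crook~\cite{GC}. Neither $H$ nor $\hat H$ is changed by complementation, so we assume throughout that $0<N\le M/2$.

Isaev, Makai and McKay~\cite{IMM} proved that $H(\dvec)\sim\hat H(\dvec)$ when $r\ge3$, all classes have the same size and all vertices have the same degree. For $r=2$ and semiregular $\dvec$, Canfield and McKay~\cite{CM} conjectured that $H(\dvec)\sim(1-1/m_2)^{(m_2-1)/2}\hat H(\dvec)$ for all sizes and densities. This is known in several ranges~\cite{CGM,CM,LW,MW}. Hasheminezhad and McKay~\cite{HM} list them and point out cases that they miss, such as $\lambda=\frac12$ with $m_2=m_1^{2/3}$.

Our first theorem contains both the theorem of~\cite{IMM} and the conjectured formula. Here and below, $r$ and the class sizes may vary arbitrarily.

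\begin{theorem}\label{T:main}
Let $M\to\infty$. For every semiregular $\dvec$,
\[
 H(\dvec)=\bigl(1+O(M^{-1/100})\bigr)\,(1-1/\ell_1)^{\nu/2}\,\hat H(\dvec).
\]
In particular, $H(\dvec)\sim\hat H(\dvec)$ if and only if $m_3\cdots m_r\to\infty$.
\end{theorem}

We deduce this from a sharper result, which determines the difference between $H$ and $\hat H$ asymptotically, however small it is.

\begin{theorem}\label{T:sharp}
Let $M\to\infty$. For every semiregular $\dvec$,
\[
 \log\frac{H(\dvec)}{\hat H(\dvec)}=\bigl(1+O(M^{-1/100})\bigr)\,A\,\ell_1\log(1-1/\ell_1),
\]
where
\begin{equation}\label{eq:A}
 A:=\frac{N}{2(N-1)M}\sum_{1\le i<j\le r}\nu_i\nu_j\prod_{i<h<j}\Bigl(1-\frac{\nu_h}{N-1}\Bigr).
\end{equation}
\end{theorem}

In the setting of~\cite{IMM}, with classes of size $m$ and degree $d$, this says that $H/\hat H=1-(1+o(1))A$. For fixed $r\ge3$, the relative error of $\hat H$ therefore has order exactly $m^{2-r}$ at every density. For example, when $r=3$ and $1\le d\le m^2/2$,
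\[
 \frac{H(\dvec)}{\hat H(\dvec)}=1-\frac{3-1/d+o(1)}{2m}.
\]

For irregular degrees, define
\[
 Q_i:=\sum_{v\in V_i}\frac{(d_v-\bar d_i)^2}{(1-\lambda)\bar d_i},\qquad
 \kappa:=\frac{M-\nu_1}{M-Q_1},
\]
\[
 \Psi(\dvec):=\frac\nu2\log\kappa-\frac{\kappa-1}{2}\sum_{k=2}^rQ_k
 -\frac1{2M}\sum_{2\le i<k\le r}(Q_i-\nu_i)(Q_k-\nu_k).
\]
For $K\ge1$, call $\dvec$ \textit{$K$-balanced} if $N\ge m_1$ and $|d_v-\bar d_i|\le K\bar d_i^{\,1/2}$ for all $i$ and all $v\in V_i$.

\begin{theorem}\label{T:irregular}
Let $N\to\infty$. If $\dvec$ is $N^{1/100}$-balanced and $Q_1\le\frac9{10}M$, then
\[
 H(\dvec)=\hat H(\dvec)\exp\bigl(\Psi(\dvec)+O(N^{-1/100})\bigr).
\]
\end{theorem}

The condition $N\ge m_1$ holds whenever there are no isolated vertices. The condition on $Q_1$ is automatic if $\ell_1\ge3N^{1/50}$. It keeps us away from the degenerate case $Q_1=M$, in which every degree in $V_1$ is $0$ or $\ell_1$. Lemma~\ref{L:dense} below allows considerably larger deviations when the degrees are large.

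For $r=2$, formulas of this type were obtained for restricted sizes and densities by Greenhill, McKay and Wang~\cite{GMW}, Canfield, Greenhill and McKay~\cite{CGM}, and Liebenau and Wormald~\cite{LW}. For dense arrays with classes of comparable size, Barvinok and Hartigan~\cite{BH} ($r\ge5$) and Benson-Putnins~\cite{BP} ($r\ge3$) gave a maximum entropy formula that allows the degrees in every class to vary by constant factors. We do not reach that much irregularity at all densities. The conjecture in~\cite{CM} also predicts a finer error term than ours, which we do not prove, and the exponent $1/100$ has not been optimised.

When the degrees are small we use the configuration model~\cite{BBK,IMM} and a theorem of McKay~\cite{McKay}. Otherwise we reveal the degrees one class at a time and compare the probabilities of neighbouring degree sequences. Such comparisons by degree switchings are due to Liebenau and Wormald (see~\cite{LW}), and were applied to hypergraphs in~\cite{KLW}. In place of their contraction argument we use an identity for codegrees, whose terms need to be estimated only to first order. This is what makes the proof insensitive to the density and the class sizes.

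Section~\ref{s:regimes} states four lemmas and derives the theorems from them. The three sparse lemmas are proved in Section~\ref{s:sparse}, and the dense one in Section~\ref{s:dense}.

\medskip
\noindent\textbf{Notation.}
The constants implicit in $O(\,)$ and $\Omega(\,)$ are absolute, and estimates are asserted only sufficiently far along the limit in question. Logarithms are natural, and $(x)_2=x(x-1)$. We put $R:=M/(m_1m_2)$, and often use $r\le\log_2M$, $m_2\le M^{1/2}$ and $m_2+\cdots+m_r\le\ell_1$.

\section{Four regimes and the proofs of the theorems}\label{s:regimes}

Extend the definition of $A$ to irregular sequences by
\begin{equation}\label{eq:Agen}
 w_i:=\frac{(1-\lambda)Q_i-\nu_i}{N-1},\qquad
 A:=\frac1M\binom N2\biggl(\,\prod_{i=1}^r(1+w_i)-1-\sum_{i=1}^rw_i\biggr).
\end{equation}
In the semiregular case we recover \eqref{eq:A} by expanding the product and grouping the monomials by their least and greatest index. If $\dvec$ is $K$-balanced then, for all $i$ and $v\in V_i$,
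\begin{equation}\label{eq:bal}
 d_v\le2K\bar d_i,\qquad Q_i\le2K^2m_i,\qquad |w_i|\le2K^2m_i/N .
\end{equation}
A semiregular sequence is $K$-balanced for every $K\ge1$.

\begin{lemma}\label{L:sparse1}
Let $N\to\infty$. If $\dvec$ is $N^{1/100}$-balanced and $M\ge N^6$, then $H(\dvec)=(1+O(1/N))\hat H(\dvec)$.
\end{lemma}

\begin{lemma}\label{L:sparse2}
Let $M\to\infty$. If $\dvec$ is semiregular, $\bar d_2\le M^{1/40}$ and $R\ge M^{1/4}$, then
$H(\dvec)=\hat H(\dvec)\exp\bigl(-A+O(M^{-1/40}/R)\bigr)$.
\end{lemma}

\begin{lemma}\label{L:sparse3}
If $\dvec$ is $K$-balanced and $D:=\max\{\bar d_2,K^2\}$ satisfies $D^4=o(N)$, then
$H(\dvec)=\hat H(\dvec)\exp\bigl(-A+O(rK^2D^4/N)\bigr)$.
\end{lemma}

\begin{lemma}\label{L:dense}
Let $M\to\infty$ and $Q_1\le\frac9{10}M$. For $2\le k\le r$, let $\xi_k\ge\bar d_k^{\,-1/2}\log M$ be such that $|d_v-\bar d_k|\le\xi_k\bar d_k$ for all $v\in V_k$. If $\xi:=\xi_2+\cdots+\xi_r=o(1)$, then
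\[
 H(\dvec)=\hat H(\dvec)\exp\Bigl(\Psi(\dvec)+O\bigl(\lambda\xi^3(Q_1+m_1+N\xi^2)\bigr)\Bigr).
\]
\end{lemma}

Suppose that $\dvec$ is $K$-balanced, where $K\ge\log M$ and $rK=o(\bar d_2^{\,1/2})$, and that $Q_1\le\frac9{10}M$. We may take $\xi_k=K\bar d_2^{\,-1/2}$ in Lemma~\ref{L:dense}. Since $\lambda m_1/\bar d_2=1/R$, this gives
\begin{equation}\label{eq:densebal}
 \log\bigl(H(\dvec)/\hat H(\dvec)\bigr)=\Psi(\dvec)+O\bigl(r^5K^5\bar d_2^{\,-1/2}/R\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Put $\gamma:=-\ell_1\log(1-1/\ell_1)$, so that $1\le\gamma=1+O(m_1/M)$. All terms of \eqref{eq:A} are nonnegative, so $A\ge\nu_1\nu_2/(2M)\ge1/(8R)$. Additive errors $O(M^{-1/100}/R)$ are therefore acceptable.

Suppose first that $\bar d_2\le M^{1/40}$. Then $m_1\le N\le M^{1/2+1/40}$, so $\gamma=1+O(M^{-1/3})$. If $R\ge M^{1/4}$, apply Lemma~\ref{L:sparse2}. Otherwise $N\ge m_1\ge(M/R)^{1/2}\ge M^{3/8}$, and Lemma~\ref{L:sparse3} with $K=1$ has error $O(rM^{1/10-3/8})=O(rM^{-1/40}/R)$.

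Now let $\bar d_2>M^{1/40}$. The error in \eqref{eq:densebal} with $K=\log M$ is acceptable. We have $Q_i=0$ for all $i$, and $\log\kappa=\log(1-\nu_1/M)=-(1+O(1/M))\gamma\nu_1/M$. Multiplying the last sum in $\Psi$ by $\gamma$ changes $\Psi$ by $O(r^2m_1m_2^2/M^2)$. Hence
\[
 \Psi(\dvec)=-\bigl(1+O(1/M)\bigr)\frac{\gamma}{2M}\sum_{i<j}\nu_i\nu_j+O(r^2M^{-1/2}/R).
\]
Finally, $\nu_h/(N-1)\le1/\bar d_2$ for $h\ge2$, so $A=(1+O(r/\bar d_2))\frac1{2M}\sum_{i<j}\nu_i\nu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $2\le i<j$ we have $\nu_i\nu_j\le M^{2/3}$. Since $\nu_1\le N-1$, it follows that the sum in \eqref{eq:A} is $\nu_1\nu+O(r^2M^{2/3})$. Also $N\nu_1/(N-1)=m_1+O(1)$. Thus $A=\nu/(2\ell_1)+O(r^2M^{-1/3})$, and the formula follows from Theorem~\ref{T:sharp} as $\nu\le\ell_1$. The last assertion holds because $1/(2R)\le\nu/\ell_1\le(1+\log_2R)/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:irregular}]
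Let $K=N^{1/100}$ and
\[
 B:=\frac1{2M}\sum_{1\le i<j\le r}(Q_i-\nu_i)(Q_j-\nu_j).
\]
If $K^2=o(\ell_1)$, then by \eqref{eq:bal} both $\kappa-1$ and $\log\kappa$ are $(Q_1-\nu_1)/M+O(K^4/\ell_1^2)$, and so
\begin{equation}\label{eq:PsiB}
 \Psi(\dvec)=-B+O(K^6/\ell_1).
\end{equation}
If $M\ge N^6$, then $\ell_1\ge N^5$ and $B=O(r^2K^4N^2/M)$. Hence $\Psi(\dvec)=O(1/N)$, and Lemma~\ref{L:sparse1} gives the result.

Let $M<N^6$, so that $r=O(\log N)$. If $\bar d_2>K^{14}$, apply \eqref{eq:densebal}. If $\bar d_2\le K^{14}$, then Lemma~\ref{L:sparse3} has error $O(rK^{58}/N)$. In this case $\ell_1\ge m_2\ge N/K^{14}$ and $\lambda\le N/m_2^2\le K^{28}/N$. By \eqref{eq:bal}, a monomial of degree $s$ in \eqref{eq:Agen} contributes at most $N^2(2K^2/N)^s$ in absolute value, so those with $s\ge3$ contribute $O(r^3K^6/N)$ in total. Those with $s=2$ contribute $B+O\bigl((\lambda+1/N)r^2K^4\bigr)$. Now use \eqref{eq:PsiB}.
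\end{proof}

\section{Sparse regimes}\label{s:sparse}

Independently for each $i$, choose a uniformly random map $\phi_i:\{1,\ldots,N\}\to V_i$ that takes each value $v$ exactly $d_v$ times. Call a pair of distinct elements of $\{1,\ldots,N\}$ \textit{bad} if every $\phi_i$ is constant on it, and let $P$ be the probability that no pair is bad. When no pair is bad, the $N$ tuples $(\phi_1(t),\ldots,\phi_r(t))$ form an $(r,r)$-graph with degrees $\dvec$, and each such graph arises in $N!$ ways. Therefore
\begin{equation}\label{eq:config}
 H(\dvec)=\frac{(N!)^{r-1}}{\prod_vd_v!}\,P .
\end{equation}
The map $\phi_i$ is constant on a given pair with probability
\[
 p_i:=\sum_{v\in V_i}(d_v)_2/(N)_2=(1+w_i)/m_i,
\]
so the expected number of bad pairs is $\zeta:=\binom N2\prod_ip_i$.

For $d\le\ell/2$ we have $\binom\ell d=\frac{\ell^d}{d!}\exp\bigl(-(d)_2/(2\ell)+O(d^3/\ell^2)\bigr)$. If $\dvec$ is $K$-balanced and $K\lambda\le\frac14$, then \eqref{eq:naive} and \eqref{eq:bal} give
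\[
 \hat H(\dvec)=\frac{(N!)^{r-1}}{\prod_vd_v!}
 \exp\biggl(-\frac1M\binom N2\Bigl(1+\sum_iw_i\Bigr)+O(rK^2\lambda^2N)\biggr).
\]
The explicit term in the exponent is $A-\zeta$. Comparing with \eqref{eq:config},
\begin{equation}\label{eq:sparse}
 \log\bigl(H(\dvec)/\hat H(\dvec)\bigr)=\log P+\zeta-A+O(rK^2\lambda^2N).
\end{equation}

\subsection{Proofs of Lemmas~\ref{L:sparse1} and~\ref{L:sparse2}}

\begin{proof}[Proof of Lemma~\ref{L:sparse1}]
Let $K=N^{1/100}$. Since $2\le m_i\le N$, we have $p_i\le1/m_i+2K^2/N\le m_i^{-1/2}$. Hence $1-P\le\zeta\le N^2M^{-1/2}\le1/N$. By \eqref{eq:bal}, both $\zeta-A$ and the error term of \eqref{eq:sparse} are $O(rK^2N^2/M)=O(1/N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sparse2}]
We have $\lambda\le\bar d_2M^{-1/2}$ and $\zeta\le\lambda N\le\bar d_2^{\,2}/R$. By \eqref{eq:sparse} with $K=1$, it suffices to show that $\log P+\zeta=O(\bar d_2^{\,4}R^{-3/2})$.

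If $N\le3$, then all degrees are $1$, so $P=1$ and $\zeta=0$. Otherwise, the probability that $\phi_i$ is constant on each of two given distinct pairs is at most $(\bar d_i-1)^2/((N-1)(N-3))$. This is at most $m_i^{-2}$ if $m_i\ge3$, and at most $\frac13=\frac43m_i^{-2}$ if $m_i=2$. Since $R\ge2^{r-2}$, we have $(4/3)^r\le2R^{1/2}$. The Bonferroni inequalities now give
\[
 P=1-\zeta+O(N^4M^{-2}R^{1/2})=1-\zeta+O(\bar d_2^{\,4}R^{-3/2}),
\]
and the claim follows on taking logarithms.
\end{proof}

\subsection{Proof of Lemma~\ref{L:sparse3}}

Here bad pairs may be numerous, and we reduce to the bipartite case.

\begin{theorem}[McKay~\cite{McKay}]\label{T:McKay}
Let $(s_a)$ and $(t_x)$ be sequences of nonnegative integers, each with sum $N$ and with all terms at most $\Delta$, where $1\le\Delta^4=o(N)$. The number of 0-1 matrices with row sums $(s_a)$ and column sums $(t_x)$ is
\[
 \frac{N!}{\prod_as_a!\,\prod_xt_x!}
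 \exp\biggl(-\frac{\sum_a(s_a)_2\,\sum_x(t_x)_2}{2N^2}+O(\Delta^4/N)\biggr).
\]
\end{theorem}

All degrees in $V_1\cup V_2$ are at most $2D$, and hence $p_2\le2D/N$. Condition on the maps $\phi_i$ with $i\ne2$. For $x\in\prod_{i\ne2}V_i$, let $t_x\le2D$ be the number of elements that these maps jointly send to $x$, and put $Y:=\sum_x\binom{t_x}2\le DN$. Each 0-1 matrix with row sums $(d_a)_{a\in V_2}$ and column sums $(t_x)$ corresponds to $\prod_xt_x!$ choices of $\phi_2$ that leave no bad pair. Theorem~\ref{T:McKay} therefore gives
\[
 P=e^{O(D^4/N)}\,\E\,e^{-p_2Y},\qquad\text{where } p_2\,\E Y=\zeta .
\]
Exchanging two values of one map $\phi_i$ changes $Y$ by at most $4D$. Exposing the $(r-1)N$ values one at a time thus gives a martingale for $Y$ with increments at most $4D$. By Jensen's inequality and the Azuma--Hoeffding bound for exponential moments,
\[
 1\le\E\,e^{-p_2(Y-\E Y)}\le\exp(8rNp_2^2D^2)=e^{O(rD^4/N)} .
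\]
So $\log P+\zeta=O(rD^4/N)$. As $\lambda\le N/m_2^2\le D^2/N$, the lemma follows from \eqref{eq:sparse}.\qed

\section{Dense range}\label{s:dense}

In this section we assume the hypotheses of Lemma~\ref{L:dense}. Write $\dvec_i$ for the restriction of $\dvec$ to $V_i$. We keep $\dvec_1$ and the numbers $\xi_k$ fixed. For $k\ge2$ we let $\dvec_k$ range over
\[
 \calD_k:=\Bigl\{\xvec\in\mathbb Z^{V_k}:\ \sum_ax_a=N,\ \ |x_a-\bar d_k|\le\xi_k\bar d_k\text{ for all }a\Bigr\},
\]
and all estimates are uniform over these choices. Define
\[
 \eta:=(Q_1+m_1)/M+\lambda\xi^2=O(1),
\]
so that the error term of Lemma~\ref{L:dense} is $O(\eta\xi^3N)$. For $k\ge2$ we have
\begin{equation}\label{eq:basic}
 \bar d_k\ge\log^2M,\qquad Q_k+m_k\le3N\xi_k^2,\qquad 1/\ell_k\le r/\bar d_k\le\xi_k^2 .
\end{equation}
In particular, $\sum_{i=1}^r(Q_i+m_i)\le3\eta M$.

The symbol $\eps$ stands for any quantity of absolute value at most $e^{-\Omega(\log^2M)}$, possibly different at each occurrence. It absorbs factors $M^{O(1)}$, and it is dominated by our other error terms, since $\xi,\eta\ge1/M$. We use Chernoff's bound in the following form \cite[Section~2.1]{JLR}: if $X$ is hypergeometric or a sum of independent Bernoulli variables, and $\E X\le u$, then $\Prob(|X-\E X|\ge t)\le2e^{-t^2/(3u)}$ for $0\le t\le u$.

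\subsection{Links and degree switchings}

Let $W_i:=\prod_{j\ne i}V_j$, a set of size $\ell_i$. The \textit{link} $L_v\subseteq W_i$ of $v\in V_i$ consists of the elements that form an edge with $v$. For $v,v'\in V_i$, put $\Delta_{vv'}:=L_v\mathbin\triangle L_{v'}$. Let $\Prob_k$ and $\E_k$ refer to a uniformly random $(r,r)$-graph with degrees $\dvec_1,\ldots,\dvec_k$ on the first $k$ classes, the other degrees being unrestricted. Lemma~\ref{L:far} will show that such graphs exist. We need three simple facts.

\begin{itemize}
\item[(P1)] Let $v,v'\in V_i$ be distinct. Condition on $L_v\cap L_{v'}$, on $\Delta_{vv'}$, and on the links of the other vertices of $V_i$. Under $\Prob_k$, the set $L_v\cap\Delta_{vv'}$ is then uniform among the subsets of $\Delta_{vv'}$ of size $\frac12(|\Delta_{vv'}|+d_v-d_{v'})$ if $i\le k$, and among all subsets if $i>k$.

\item[(P2)] If $j>k$, then with $\Prob_k$-probability $1-\eps$ the degree vector of $V_j$ lies in $\calD_j$.

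\item[(P3)] Let $a,b\in V_j$ be distinct, where $j\le k$. A \textit{move} from $a$ to $b$ lowers $d_a$ by one and raises $d_b$ by one. The sum of $|L_a\setminus L_b|$ over the graphs with degrees $\dvec_1,\ldots,\dvec_k$ equals the sum of $|L_b\setminus L_a|$ over the graphs with the degrees obtained by this move.
\end{itemize}

Facts (P1) and (P3) hold because transferring an element between two links of one class does not affect the degrees in other classes. For matrices, the resampling in (P1) is a known tool; see~\cite{Cook,Verhelst}. For (P2), condition on the sizes of the sets $\{a\in V_j:x\in L_a\}$ for $x\in W_j$. These sets are then independent and uniform, so each degree in $V_j$ is a sum of independent Bernoulli variables with mean $\bar d_j$.

\subsection{Links are far apart}

Let $T$ be either the empty set or a pair of vertices of $V_1$. Given a graph $G$, form $G^T$ by merging the two vertices of $T$ into one vertex whose link is the symmetric difference of theirs, and put $G^\emptyset=G$. For $j\ge2$, call two elements of $W_j$ \textit{twins} if they differ only in their first coordinates and those coordinates form $T$. For $a,b\in V_j$, let $U^T_{ab}$ be the set of elements of $\Delta_{ab}$ that have no twin in $\Delta_{ab}$. Then $|U_{ab}^T|$ is the Hamming distance between the links of $a$ and $b$ in $G^T$, and $U^\emptyset_{ab}=\Delta_{ab}$.

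\begin{lemma}\label{L:diam}
There is an absolute constant $c>0$ such that, with $\Prob_1$-probability at least $1-e^{-2cN}$, we have $\max_{a,b\in V_j}|U^T_{ab}|\ge c\bar d_j$ for all $j\ge2$ and all $T$.
\end{lemma}

\begin{proof}
Since $N\ge\log^2M$, it is enough to treat one choice of $j$ and $T$. Define the \textit{weight} of $S\subseteq W_1$ to be $\min\{|S|,\ell_1-|S|\}$. The total weight of the links of $V_1$ in $G$ is at least
\[
 \sum_{v\in V_1}d_v(1-d_v/\ell_1)=\lambda(1-\lambda)(M-Q_1)\ge N/20 .
\]
We claim that the total weight in $G^T$ is at least $N/320$ with probability $1-e^{-\Omega(N)}$. This is clear unless $T=\{v,v'\}$ and the larger weight $t$, say that of $L_v$, exceeds $N/80$. Complementing a link does not change the weight of $L_v\mathbin\triangle L_{v'}$, so suppose that $|L_{v'}|\le|L_v|=t\le\ell_1/2$. Both $|L_v\setminus L_{v'}|$ and $|W_1\setminus(L_v\cup L_{v'})|$ are hypergeometric with mean at least $t/2$. So $L_v\mathbin\triangle L_{v'}$ has weight at least $t/4$ with probability $1-e^{-\Omega(N)}$, proving the claim.

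Given their sizes, the links of the first class of $G^T$ are independent uniform subsets of $W_1$. Choose $\lfloor m_j/2\rfloor$ disjoint pairs $\{a,b\}$ in $V_j$. They induce disjoint pairs $\{(a,w),(b,w)\}$ in $W_1$, which miss at most $\ell_1/3$ elements. The sum of $|U^T_{ab}|$ over the chosen pairs equals the total number of induced pairs split by these links, where a set \textit{splits} a pair if it contains exactly one of its elements.

Consider one link $S$, of weight $t\ge1$. By complementing we may assume $|S|=t$. In each of $\lceil t/2\rceil$ rounds, choose a uniformly random unexposed member of $S$, and expose it together with its partner, if it has one. Before any round, at most $t-1$ elements of $W_1$ have been exposed, and at most $t/2$ of them lie outside $S$. So more than $\ell_1/2$ elements are unexposed, and at least $\ell_1/4$ of them lie outside $S$. Given the past, the chosen element is uniform among the unexposed ones. It therefore has a partner with probability at least $\frac13$, and then the partner lies outside $S$ with probability at least $\frac14$.

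Thus the total number of splits dominates a binomial variable with at least $N/640$ trials and success probability $\frac1{12}$. It is $\Omega(N)$ with probability $1-e^{-\Omega(N)}$, and then some chosen pair has $|U^T_{ab}|=\Omega(\bar d_j)$.
\end{proof}

\begin{lemma}\label{L:far}
For $2\le k\le r$, the measure $\Prob_k$ is well defined. With $\Prob_k$-probability $1-\eps$, for all $2\le j\le k$, all distinct $a,b\in V_j$ and all $T$,
\begin{equation}\label{eq:good}
 |U^T_{ab}|\ge c\bar d_j/20\qquad\text{and}\qquad
 \bigl||U^T_{ab}\cap L_a|-\tfrac12|U^T_{ab}|\bigr|\le2\xi_j\bar d_j .
\end{equation}
\end{lemma}

\begin{proof}
We first prove this under the assumption that
\begin{equation}\label{eq:crude}
 \Prob_1(\text{the degrees on $V_2,\ldots,V_k$ are $\dvec_2,\ldots,\dvec_k$})\ge e^{-cN}.
\end{equation}
Fix $j,a,b,T$. Under the conditioning of (P1) for $a,b$, the set $U^T_{ab}$ is determined, and $|U^T_{ab}\cap L_a|$ is hypergeometric. Its mean is at most $2\bar d_j$ and is within $\frac12|d_a-d_b|\le\xi_j\bar d_j$ of $\frac12|U^T_{ab}|$. Chernoff's bound gives the second part of \eqref{eq:good}.

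By Lemma~\ref{L:diam}, \eqref{eq:crude} and the triangle inequality, with $\Prob_k$-probability $1-\eps$ some $a'\in V_j$ has $|U^T_{aa'}|\ge c\bar d_j/2$. If $a'=b$ we are done. So fix $a'\notin\{a,b\}$, condition as in (P1) for $a,a'$, and suppose that $U:=U^T_{aa'}$ has size at least $c\bar d_j/2$. The elements of $U$ occupy distinct positions in $G^T$. The conditioning determines $L_b$, and also whether the twin of any $x\in U$ lies in $L_a$. So exactly one of the alternatives $x\in L_a$ and $x\notin L_a$ makes the links of $a$ and $b$ in $G^T$ differ at the position of $x$. This determines a partition $U=U'\cup U''$ such that
\[
 |U^T_{ab}|\ge|U'\cap L_a|+|U''\setminus L_a| .
\]
Both terms are hypergeometric. Since $d_a-d_{a'}=o(|U|)$, one of them has mean at least $|U|/5$, and is therefore at least $|U|/10$ with probability $1-\eps$. A union bound over $a'$ and over $j,a,b,T$ gives \eqref{eq:good}.

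It remains to prove \eqref{eq:crude}, for which we may take $k=r$. The set $\calD:=\calD_2\times\cdots\times\calD_r$ has at most $\prod_{j\ge2}\bar d_j^{\,m_j}=e^{O(\xi N)}$ points. By (P2), one of them has $\Prob_1$-probability at least $e^{-O(\xi N)}$. Every other point can be reached from it by at most $\xi N$ moves within $\calD$. At any point satisfying \eqref{eq:crude}, we have $\E_r|L_a\setminus L_b|=\Omega(\bar d_j)$ by \eqref{eq:good}, while $|L_b\setminus L_a|\le2\bar d_j$ after a move. By (P3), a move from such a point reduces the probability by at most an absolute constant factor. Since $\xi=o(1)$, induction along the path shows that every point on it has probability at least $e^{-O(\xi N)}\ge e^{-cN}$.
\end{proof}

\subsection{Approximate symmetry of two links}

Let $2\le k\le r$ and $1\le i\le k$. Fix distinct $v,v'\in V_i$ and write $\Delta=\Delta_{vv'}$. For $q\in\{0,1\}$ and distinct $y,y'\in W_i$, define
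\[
 \psi_q(y,y'):=\E_k\biggl[\frac{\boldsymbol 1\{y,y'\in\Delta\}\,|\Delta|^q}{(|\Delta|)_2}\biggr],
\]
where the fraction is $0$ if the indicator vanishes. Note that the fraction is at most~$1$.

\begin{lemma}\label{L:switch}
\begin{itemize}
\item[(a)] Let $y\ne y'$ and $z\ne z'$ be elements of $W_i$. If $i\ge2$, assume that their coordinates in $V_1$ satisfy $y_1=z_1$ and $y'_1=z'_1$. Then $\psi_q(y,y')=(1+O(\xi))\,\psi_q(z,z')+\eps$.
\item[(b)] If $i=1$, then $\E_k|L_v\cap L_{v'}|=(1+O(\xi))\,d_vd_{v'}/\ell_1+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\notin\{1,i\}$. Call a transposition $\tau$ of $W_i$ \textit{elementary of type $j$} if it exchanges two elements $(a,w)$ and $(b,w)$ that differ only in their coordinates $a,b\in V_j$. We claim that
\begin{equation}\label{eq:onestep}
 \psi_q(y,y')\le(1+O(\xi_j+\alpha))\,\psi_q(\tau y,\tau y')+\eps,
\end{equation}
where $\alpha=0$ if $i=1$ and $\alpha=1/\bar d_i$ otherwise.

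Apply $\tau$ to both $L_v$ and $L_{v'}$. This replaces $\Delta$ by $\tau\Delta$. It lowers the degree of $a$ by some $s\in\{0,\pm1,\pm2\}$, raises that of $b$ by $s$, and changes no other degree. If $j>k$, this is a bijection of the sample space and \eqref{eq:onestep} follows.

If $j\le k$, we restore the degrees in a second step. Take $T=\{v,v'\}$ if $i=1$, and $T=\emptyset$ otherwise. Deleting the $j$th coordinate from the tuples in $\{v,v'\}\times\{y,y',(a,w)\}$ gives at most six elements of $W_j$. Let $U$ be $U^T_{ab}$ with these removed. Now transfer $s$ elements of $U$ from $L_b$ to $L_a$, or $-s$ elements from $L_a$ to $L_b$ if $s<0$. Call any graph $G'$ obtained from $G$ by these two steps a \textit{partner} of $G$.

Neither step changes $\Delta_{ab}$, so neither changes $U$. The value of $s$ for $G'$ is the negative of that for $G$. Hence being partners is a symmetric relation. If $G$ satisfies \eqref{eq:good}, then $G$ and each of its partners have
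\[
 (1+O(\xi_j))\,(|U|/2)^{|s|}/|s|!
\]
partners. Because of the removed elements, $y,y'\in\Delta(G)$ implies $\tau y,\tau y'\in\Delta(G')$.

Next we compare the sizes of $\Delta(G)$ and $\Delta(G')$. If $i\ge2$, they differ by at most~$4$, which by \eqref{eq:good} is a relative change of $O(\alpha)$. If $i=1$, they are equal. Indeed, a transfer affects $\Delta$ only if the transferred element has the form $(v,w')$ or $(v',w')$. Its twin is not in $\Delta_{ab}$, so exactly one of $(a,w')$ and $(b,w')$ lies in $\Delta$, both before and after the transfer.

Now share the contribution to $\psi_q(y,y')$ of each graph satisfying \eqref{eq:good} equally among its partners. Each $G'$ receives at most $1+O(\xi_j+\alpha)$ times its own contribution to $\psi_q(\tau y,\tau y')$. The graphs violating \eqref{eq:good} contribute $\eps$. This proves \eqref{eq:onestep}.

The pair $(y,y')$ can be carried to $(z,z')$ by at most two transpositions of $W_i$, which preserve first coordinates if $i\ge2$. Each of them is a product of elementary transpositions, at most two of each type: join its two elements by a path that changes one coordinate at a time, and conjugate along the path. As $r\alpha\le\xi$ by \eqref{eq:basic}, iterating \eqref{eq:onestep} gives the upper bound in (a). The lower bound follows by symmetry.

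For (b), use the same switching, but apply $\tau$ to $L_{v'}$ only. For all $y,y',z'\in W_1$, distinct or not, it gives
\[
 \Prob_k(y\in L_v,\ y'\in L_{v'})=(1+O(\xi))\,\Prob_k(y\in L_v,\ z'\in L_{v'})+\eps .
\]
Take $y'=y$, average over $z'$ and sum over $y$.
\end{proof}

\subsection{An identity for codegrees}

The next lemma is the heart of the proof. Its error term gains a factor $\eta$ over that of Lemma~\ref{L:switch}. Put
\[
 \beta_k:=\frac1M\sum_{1<i<k}(Q_i-\nu_i)=O(\lambda\xi^2),
\]
and note that $\frac12\le\kappa\le10$ and $\kappa=1+O(\eta)$.

\begin{lemma}\label{L:codeg}
For $2\le k\le r$ there is $\mu_k\in[0,\frac{24}{25}]$, depending on $\dvec_1,\ldots,\dvec_{k-1}$ but not on $\dvec_k$, such that
\begin{equation}\label{eq:mu}
 \frac{1-\mu_k}{1-\lambda}=\frac1\kappa-\beta_k+O(\xi\eta)
\end{equation}
and, for all distinct $a,b\in V_k$,
\[
 \E_k|L_a\cap L_b|=\mu_kd_ad_b/\bar d_k+O(\xi\eta\bar d_k).
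\]
\end{lemma}

\begin{proof}
More generally, take distinct $a,b\in V_h$ with $2\le h\le k$. On functions $W_h\to\mathbb R$, let $J_i$ be the operator that averages over the $i$th coordinate. Then
\[
 I=\prod_{i\ne h}J_i+\sum_{i\ne h}(I-J_i)\prod_{j<i,\ j\ne h}J_j,
\]
and $I-J_i$ acts on the $i$th coordinate as the matrix $\frac1{2m_i}\sum_{v\ne v'}(\evec_v-\evec_{v'})(\evec_v-\evec_{v'})^{\mathrm t}$. Here $\evec_v$ is a standard basis vector, and sums over $v\ne v'$ or $y\ne y'$ run over ordered pairs. Evaluating the corresponding bilinear forms on the indicators of $L_a$ and $L_b$ gives the identity
\begin{equation}\label{eq:identity}
 |L_a\cap L_b|=\frac{d_ad_b}{\ell_h}+\sum_{i\ne h}\frac{\ell_h}{2m_i^2}\sum_{v\ne v'\in V_i}\operatorname{Av}_i\,Z_yZ_{y'} .
\end{equation}
In this formula $Z_y:=\boldsymbol 1\{y\in L_v\}-\boldsymbol 1\{y\in L_{v'}\}$, and $\operatorname{Av}_i$ is the average over the pairs $(y,y')\in W_i^2$ with $y_h=a$, $y'_h=b$, and $y_j=y'_j$ for all $j>i$ other than $h$. In all these pairs $y\ne y'$.

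By (P1), the terms with $i>k$ have expectation zero. Fix $i\le k$ and $v,v'$, and put $\delta:=d_v-d_{v'}$ and $\Delta:=\Delta_{vv'}$. We have $\sum_{y\ne y'}Z_yZ_{y'}=\delta^2-|\Delta|$. Since (P1) makes the elements of $\Delta$ exchangeable,
\[
 \E_kZ_yZ_{y'}=\delta^2\psi_0(y,y')-\psi_1(y,y').
\]
Moreover,
\begin{equation}\label{eq:sums}
 \sum_{y\ne y'}(\delta^2\psi_0-\psi_1)=\delta^2-\E_k|\Delta|,\qquad
 \sum_{y\ne y'}(\delta^2\psi_0+\psi_1)\le\delta^2+d_v+d_{v'} .
\end{equation}
We claim that
\begin{equation}\label{eq:av}
 \operatorname{Av}_i\,\E_kZ_yZ_{y'}=\frac{\delta^2-\E_k|\Delta|+O(\xi)(\delta^2+d_v+d_{v'})}{(\ell_i)_2}+\eps .
\end{equation}
For $i=1$ this follows at once from \eqref{eq:sums} and Lemma~\ref{L:switch}(a). For $i\ge2$, put $s:=\ell_i/m_1\ge2$. Under $\operatorname{Av}_i$, the pair $(y_1,y'_1)$ is uniform on $V_1^2$. Among all pairs $y\ne y'$, each value of $(y_1,y'_1)$ occurs $s^2$ times if $y_1\ne y_1'$, and $s(s-1)$ times otherwise. So Lemma~\ref{L:switch}(a) gives
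\[
 \operatorname{Av}_i\psi_q=\frac{1+O(\xi)}{\ell_i^2}
 \biggl(\,\sum_{y\ne y'}\psi_q+\frac1{s-1}\sum_{y\ne y',\ y_1=y'_1}\psi_q\biggr)+\eps .
\]
At most $(s-1)|\Delta|$ ordered pairs in $\Delta$ share their first coordinate, and $|\delta|\le|\Delta|$. Hence the second term in the parentheses contributes at most $2|\delta|+2=O(\xi\bar d_i)$ to $\delta^2\psi_0+\psi_1$. Since $1/\ell_i\le\xi$, we obtain \eqref{eq:av} again.

Define $\theta_i$ by
\begin{equation}\label{eq:theta}
 (1-\lambda)\bar d_i\,\theta_i:=\frac1{2m_i}\sum_{v\ne v'}\E_k|\Delta_{vv'}|
 =\nu_i\bar d_i-\frac1{m_i}\sum_{v\ne v'}\E_k|L_v\cap L_{v'}|,
\end{equation}
so that $0\le\theta_i\le2m_i$. Observe that $\frac1{2m_i}\sum_{v\ne v'}(d_v-d_{v'})^2=(1-\lambda)\bar d_iQ_i$ and that $\ell_h\bar d_i/(m_i(\ell_i)_2)=\bar d_h/(M-m_i)$. Substituting \eqref{eq:av} into \eqref{eq:identity} yields
\begin{equation}\label{eq:codeg}
 \E_k|L_a\cap L_b|=\frac{d_ad_b}{\ell_h}+(1-\lambda)\bar d_h\sum_{i\le k,\ i\ne h}\frac{Q_i-\theta_i}{M-m_i}+O(\xi\eta\bar d_h).
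\end{equation}

It remains to estimate the $\theta_i$. The right side of \eqref{eq:codeg} is $\lambda\bar d_h+O((\xi+\eta)\bar d_h)$, so \eqref{eq:theta} gives $\theta_h=\nu_h+O((\xi+\eta)m_h)$ for $2\le h\le k$. In the first class, $\sum_{v\ne v'}d_vd_{v'}=\nu_1\bar d_1N-(1-\lambda)\bar d_1Q_1$, so \eqref{eq:theta} and Lemma~\ref{L:switch}(b) give $\theta_1=\nu_1+Q_1/M+O(\xi m_1)$. By \eqref{eq:basic}, it follows that $\sum_{i\le k}|\theta_i-\nu_i|=O(\xi\eta M)$.

Now take $h=k$. Using \eqref{eq:basic} to adjust the denominators, we find that the sum in \eqref{eq:codeg} is $\Gamma+O(\xi\eta)$, where
\[
 \Gamma:=\frac{Q_1-\nu_1}{M-\nu_1}+\beta_k=1-\frac1\kappa+\beta_k=O(\eta).
\]
Put $\mu:=\lambda+(1-\lambda)\Gamma$. As $d_ad_b=(1+O(\xi))\bar d_k^{\,2}$, both formulas of the lemma hold with $\mu$ in place of $\mu_k$. Also $1-\mu\ge\frac1{20}-o(1)$, and $\mu\ge-O(\xi\eta)$ because codegrees are nonnegative. So $\mu_k:=\max\{\mu,0\}$ has the required properties.
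\end{proof}

\subsection{Comparison with a hypergeometric law}

Fix $k\ge2$, and abbreviate $m=m_k$ and $\bar d=\bar d_k$. For $\xvec\in\calD_k$ and $0\le\mu\le\frac{49}{50}$, define
\[
 \pi_\mu(\xvec):=\frac{N!}{m^N\prod_ax_a!}\cdot
 \frac{\prod_a\prod_{s=0}^{x_a-1}(1-\mu s/\bar d)}{\prod_{s=0}^{N-1}(1-\mu s/N)},
 \qquad S(\xvec):=\sum_a\frac{(x_a-\bar d)^2}{\bar d}.
\]
If $\mu=\bar d/n$ for an integer $n$, then $\pi_\mu(\xvec)=\prod_a\binom n{x_a}\big/\binom{mn}N$ is a multivariate hypergeometric probability, while $\pi_0$ is multinomial. In these cases Chernoff's bound gives $\sum_{\xvec\in\calD_k}\pi_\mu(\xvec)=1-\eps$.

\begin{lemma}\label{L:pi}
\begin{itemize}
\item[(a)] Let $\mu,\mu'\in[0,\frac{49}{50}]$, $t=1/(1-\mu)$ and $t'=1/(1-\mu')$. For $\xvec\in\calD_k$,
\[
 \log\frac{\pi_{\mu'}(\xvec)}{\pi_\mu(\xvec)}=\frac{\nu_k}2\log\frac{t'}t-\frac{t'-t}2\,S(\xvec)+O\bigl(|\mu'-\mu|\,\xi_k^3N\bigr).
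\]
\item[(b)] For $0\le\mu\le\frac{24}{25}$, we have $\log\sum_{\xvec\in\calD_k}\pi_\mu(\xvec)=O(\mu\xi_k^3N/\bar d\,)+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(z):=z/(1-\mu z)$ and $F(z):=\int_0^zf$. Then
\[
 \frac{\partial}{\partial\mu}\log\pi_\mu(\xvec)=\sum_{s=0}^{N-1}f(s/N)-\sum_a\sum_{s=0}^{x_a-1}f(s/\bar d).
\]
By the trapezoidal rule, the first sum is $NF(1)-\frac12f(1)+O(1/N)$, and the inner sum for $a$ is $\bar dF(x_a/\bar d)-\frac12f(x_a/\bar d)+O(1/\bar d)$. Expand about $1$, using $\sum_a(x_a-\bar d)=0$ and \eqref{eq:basic}. The derivative becomes
\[
 \frac{\nu_k}{2(1-\mu)}-\frac{S(\xvec)}{2(1-\mu)^2}+O(\xi_k^3N),
\]
and integration gives (a).

For (b) we may assume $\mu>0$. Put $n:=\lfloor\bar d/\mu\rfloor$ and $\sigma:=\mu/\bar d$. For $j=0,1,2$, let $\mu^{(j)}:=\bar d/(n+j)\le\frac{49}{50}$ and $t_j:=1/(1-\mu^{(j)})$. Then
\[
 t_2<t_1<t\le t_0,\qquad t_0-t_1\le3(t_1-t_2),\qquad t_0-t_2=O(\sigma).
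\]
The function
\[
 \Phi(z):=\frac{\nu_k(z-t)}{2t}+\log\sum_{\xvec\in\calD_k}\pi_\mu(\xvec)\,e^{-(z-t)S(\xvec)/2}
\]
is convex. Apply (a) with $\mu'=\mu^{(j)}$, noting that $\pi_{\mu^{(j)}}$ is hypergeometric and that $\nu_k\sigma^2=O(\sigma\xi_k^3N)$. We find $\Phi(t_j)=O(\sigma\xi_k^3N)+\eps$ for $j=0,1,2$. By convexity, $\Phi(t)$ lies below the chord over $[t_1,t_0]$ and above the extension of the chord over $[t_2,t_1]$. So it satisfies the same bound, which is (b).
\end{proof}

In the final step, errors telescope along a run of moves between the same two vertices. This is a discrete version of the recovery of a density from its Stein kernel~\cite{Stein}.

\begin{proof}[Proof of Lemma~\ref{L:dense}]
Fix $k\ge2$ and $\dvec_1,\ldots,\dvec_{k-1}$, and let $\mu=\mu_k$. For $\xvec\in\calD_k$, let $\rho_k(\xvec)>0$ be the $\Prob_{k-1}$-probability that $V_k$ has degrees $\xvec$. For distinct $a,b\in V_k$, let $u_{ab}(\xvec)$ be the value of $\E_k|L_a\setminus L_b|$ when $\dvec_k=\xvec$, and put
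\[
 \hat u_{ab}(\xvec):=x_a(1-\mu x_b/\bar d)=\Omega(\bar d).
\]
If $\xvec'\in\calD_k$ is obtained from $\xvec$ by a move from $a$ to $b$, then (P3) and the definition of $\pi_\mu$ give
\begin{equation}\label{eq:balance}
 \rho_k(\xvec)u_{ab}(\xvec)=\rho_k(\xvec')u_{ba}(\xvec'),\qquad
 \pi_\mu(\xvec)\hat u_{ab}(\xvec)=\pi_\mu(\xvec')\hat u_{ba}(\xvec').
\end{equation}
At every point of $\calD_k$ we have $u_{ab}-u_{ba}=\hat u_{ab}-\hat u_{ba}=x_a-x_b$. Thus the two differences $u_{ab}-\hat u_{ab}$ and $u_{ba}-\hat u_{ba}$ are equal, and they are $O(\xi\eta\bar d)$ by Lemma~\ref{L:codeg}. For $g_{ab}:=\log(u_{ab}/\hat u_{ab})$ this implies
\[
 g_{ab}(\xvec)=O(\xi\eta),\qquad g_{ab}(\xvec)-g_{ba}(\xvec)=O(\xi\eta\xi_k).
\]
Let $\xvec^{(0)},\ldots,\xvec^{(n)}$ be a run of $n$ consecutive moves from $a$ to $b$ within $\calD_k$. By \eqref{eq:balance}, the change in $\log(\rho_k/\pi_\mu)$ along the run is
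\[
 g_{ab}(\xvec^{(0)})-g_{ba}(\xvec^{(n)})+\sum_{s=1}^{n-1}\bigl(g_{ab}(\xvec^{(s)})-g_{ba}(\xvec^{(s)})\bigr)
 =O\bigl(\xi\eta(1+n\xi_k)\bigr).
\]
Any two points of $\calD_k$ are joined within $\calD_k$ by at most $m$ runs of total length at most $\xi_kN$. To see this, repeatedly move from a coordinate that is too large to one that is too small, until one of the two is correct. Since $m=O(\xi_k^2N)$, the function $\log(\rho_k/\pi_\mu)$ is constant on $\calD_k$ to within $O(\xi\eta\xi_k^2N)$.

We identify the constant by summing over $\calD_k$. The sum of $\rho_k$ is $1-\eps$ by (P2). By \eqref{eq:mu} we have $\mu=\lambda+O(\eta)$, and so $\mu/\bar d=O(\eta)$. Lemma~\ref{L:pi}(b) now shows that
\[
 \log\bigl(\rho_k(\dvec_k)/\pi_\mu(\dvec_k)\bigr)=O(\xi\eta\xi_k^2N).
\]

Put $\kappa_k:=(1-\lambda)/(1-\mu)$. Since $\kappa=1+O(\eta)$ and $\beta_k=O(\lambda\xi^2)$, equation \eqref{eq:mu} gives
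\[
 \kappa_k=\kappa+\beta_k+O(\xi\eta),\qquad \log\kappa_k=\log\kappa+\beta_k+O(\xi\eta).
\]
Compare $\pi_\mu$ with $\pi_\lambda$ by Lemma~\ref{L:pi}(a). As $S(\dvec_k)=(1-\lambda)Q_k$, we conclude using \eqref{eq:basic} that
\begin{equation}\label{eq:final}
 \log\frac{\rho_k(\dvec_k)}{\pi_\lambda(\dvec_k)}
 =\frac{\nu_k}2\log\kappa-\frac{\kappa-1}2\,Q_k-\frac{\beta_k}2(Q_k-\nu_k)+O(\xi\eta\xi_k^2N).
\end{equation}

Finally, $H(\dvec)=\prod_{v\in V_1}\binom{\ell_1}{d_v}\prod_{k=2}^r\rho_k(\dvec_k)$. Replacing each $\rho_k(\dvec_k)$ by $\pi_\lambda(\dvec_k)=\prod_{v\in V_k}\binom{\ell_k}{d_v}\big/\binom MN$ turns this product into $\hat H(\dvec)$. Summing \eqref{eq:final} over $k$ therefore gives $\log(H(\dvec)/\hat H(\dvec))=\Psi(\dvec)+O(\eta\xi^3N)$, as required.
\end{proof}

\end{document}
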